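\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\del}{\backslash}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\smallskip}

\begin{document}

\title{Splitter theorems for different versions of 4-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Qin proved that every 4-connected graph outside three infinite families can be reduced to one of two small graphs, through 4-connected graphs, by three local operations. We show that with one more operation, the contraction of a triangle of degree-4 vertices, the reduction can be made to end at any prescribed 4-connected minor, and only biwheels and squares of cycles remain exceptional. Each step removes at most three edges, which is optimal. We also prove a splitter theorem for quasi 4-connected graphs, again with the optimal bound of three edges, and we show that no such bound exists for weakly 4-connected graphs.
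\end{abstract}

\section{Introduction}

A {\it $(G,H)$-chain} is a sequence of graphs $G=G_0,G_1,\dots,G_t=H$, each a minor of its predecessor. A chain theorem, such as that of Tutte \cite{tutte}, provides a chain with small steps from $G$ to some member of a fixed list. A {\it splitter theorem} allows the last graph $H$ to be prescribed. The classical example is due to Seymour and Negami.

\begin{theorem}[\cite{seymour,negami}]
Let $H$ be a $3$-connected minor of a $3$-connected graph $G$. If $H$ is not a wheel then there is a $(G,H)$-chain of $3$-connected graphs in which every step removes one edge.
\end{theorem}

Ding and Qin \cite{DQ} proved chain theorems for 4-connected, weakly 4-connected, and quasi 4-connected graphs. In each of them a step removes at most two edges, and the chain ends at one of two specific graphs. Earlier splitter theorems in this area concern internal 4-connectivity. Johnson and Thomas \cite{JT}, for graphs, and Geelen and Zhou \cite{GZ1}, for binary matroids, obtain small steps by weakening the connectivity of the intermediate members of the chain. Chun, Mayhew and Oxley \cite{CMO} keep the connectivity, but then need steps of unbounded size.

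We decide, for each of the three connectivities of \cite{DQ}, whether there is a splitter theorem with bounded steps and no loss of connectivity. Our main result, Theorem \ref{thm:main}, gives one for 4-connected graphs. It has no hypothesis on $H$, and its lists of operations and exceptions cannot be shortened. Theorem \ref{thm:weak} shows that there is none for weakly 4-connected graphs. Theorem \ref{thm:quasi} gives one for quasi 4-connected graphs on at least seven vertices.

All graphs are finite and simple, and $|G|$, $\|G\|$ are the numbers of vertices and edges of $G$. For $X\subseteq V(G)$, the set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. We call $X$ {\it connected} if $G[X]$ is. If $X$ is an edge or a connected set then $G/X$ is the {\it simple} graph obtained by contracting $X$ to a vertex. We say that $G$ {\it contains} $H$ if $G$ has a minor isomorphic to $H$. For connected $G$ this means that there is a {\it model} of $H$ in $G$: a partition of $V(G)$ into connected {\it branch sets} $V_v$ ($v\in V(H)$) such that $G$ has an edge between $V_u$ and $V_v$ whenever $uv\in E(H)$. An edge with both ends in one branch set is {\it internal}. A graph is {\it strictly between} $H$ and $G$ if it is a proper minor of $G$ and contains $H$ as a proper minor.

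\section{On 4-connected graphs}

Let $\cC$ consist of the squares of cycles $C_n^2$, $n\ge5$, and let $\cL$ consist of the 4-connected line graphs of cubic graphs on at least six vertices.

\begin{theorem}[\cite{fontet,martinov}]\label{thm:FM}
Every $4$-connected graph $G\notin\cC\cup\cL$ has an edge $e$ such that $G/e$ is $4$-connected.
\end{theorem}

The {\it biwheel} $B_n$ consists of an $n$-cycle, the {\it rim}, and two nonadjacent {\it hubs} adjacent to all rim vertices. Joining the hubs gives $B_n^+$. Thus $B_3^+=K_5$ and $B_4=K_{2,2,2}$. Put $\cB=\{B_n,B_n^+:n\ge4\}$. As in \cite{DQ}, $O_1(G)$ denotes any graph $G/xy$ where $x,y$ are adjacent, have degree 4, and have exactly one common neighbor. Building on \cite{QD}, Ding and Qin proved the following.

\begin{theorem}[\cite{DQ}]\label{thm:DQ}
Let $G\notin\cB\cup\cC\cup\cL$ be $4$-connected. For some $H\in\{B_4^+,B_5\}$, with $H=B_4^+$ if $G$ is nonplanar, there is a $(G,H)$-chain of $4$-connected graphs in which every step removes one edge or applies $O_1$.
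\end{theorem}

Call a triangle $T$ {\it quartic} if its vertices have degree 4 and $|N(T)|=6$. Let $O_\triangle(G)$ denote any graph $G/T$ with $T$ quartic. A {\it reduction} of a 4-connected graph $G$ is a 4-connected minor $G'$ with
$$\|G'\|=\|G\|-1,\qquad G'=O_1(G),\qquad\text{or}\qquad G'=O_\triangle(G).$$
These remove one, two and three edges, respectively. Here is our main result.

\begin{theorem}\label{thm:main}
Let $G\notin\cB\cup\cC$ be $4$-connected and let $H$ be any $4$-connected minor of $G$. Then there is a $(G,H)$-chain $G_0,\dots,G_t$ in which each $G_i$ $(i\ge1)$ is a reduction of $G_{i-1}$, except that $(G_{t-1},G_t)$ may be $(B_4^+,K_5)$ or $(B_5,K_{2,2,2})$. In particular, every step removes at most three edges.
\end{theorem}

Although $O_\triangle$ does not appear in Theorem \ref{thm:DQ}, it cannot be avoided for general $H$, even when $G\notin\cL$; see the end of this section. The main step of the proof is a version of Theorem \ref{thm:FM} relative to a minor. It also shows that $O_\triangle$ is needed only in a very restricted situation.

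\begin{theorem}\label{thm:rel}
Let $G\notin\cC$ and $H$ be $4$-connected, with $|H|\ge6$. Suppose that no graph $G/f$, $f\in E(G)$, is $4$-connected and contains $H$. Then every edge $e$ such that $G/e$ contains $H$ lies in a quartic triangle $T$ such that $G/T$ is $4$-connected and contains $H$.
\end{theorem}

We need three small lemmas. The first extends the vertex-splitting lemma of \cite{DQ} from edges to cliques.

\begin{lemma}\label{lem:clique}
Let $K$ be a clique of $J$. If $J/K$ is $4$-connected and $|N(A)|\ge4$ for every nonempty proper subset $A$ of $K$, then $J$ is $4$-connected.
\end{lemma}

\begin{proof}
Suppose $(A,S,B)$ partitions $V(J)$, where $|S|\le3$, $A,B\ne\emptyset$, and no edge joins $A$ to $B$. We may assume $K\cap B=\emptyset$. The image of $S$ is not a cut of $J/K$, so $K$ meets $S$ and contains $A$. This contradicts $|N(A)|\ge4$.
\end{proof}

\begin{lemma}\label{lem:cubic}
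Suppose a connected graph $J$ contains a $4$-connected graph $H$. If $N_J(v)=\{p,q,r\}$ and $pq\in E(J)$, then $J/vr$ contains $H$.
\end{lemma}

\begin{proof}
Since $\{v\}$ is not a branch set, one of $J/vp$, $J/vq$, $J/vr$ contains $H$. Each is a subgraph of $J/vr$.
\end{proof}

A {\it rooted triangle} at $a,b,c$ consists of three disjoint, pairwise adjacent, connected sets containing $a,b,c$, respectively.

\begin{lemma}[\cite{WL}; see {\cite[Lemma 1]{FW}}]\label{lem:rooted}
If $J$ has no rooted triangle at distinct vertices $a,b,c$, then $J$ has a vertex $v$ such that each component of $J\del v$ contains at most one of $a,b,c$.
\end{lemma}

Until Theorem \ref{thm:rel} is proved, let $G,H$ satisfy its hypotheses. Call an edge $e$ {\it loose} if $G/e$ contains $H$, that is, if $e$ is internal in some model. We may assume that there is a loose edge, so $|G|\ge7$. By hypothesis, the ends of any loose edge lie in a 4-cut. Recall that each vertex of a 4-cut $S$ has a neighbor in every component of $G\del S$.

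A {\it tip} of an edge is a common neighbor of its ends that has degree 4. A {\it spine} is an edge whose ends have degree 4 and have at least two common neighbors.

\begin{lemma}\label{lem:spine}
If $uv$ is a spine then no edge with exactly one end in $\{u,v\}$ is loose.
\end{lemma}

\begin{proof}
As $|G|>5$, we have $N(u)=\{v,p,q,u'\}$ and $N(v)=\{u,p,q,v'\}$ with $u'\ne v'$. Call the ordered pair $(u,v)$ {\it active} if $vv'$ is loose. Applying Lemma \ref{lem:cubic} to $v$ in $G/up$ or $G/uq$ gives
\begin{equation}\label{eq:active}
\text{if $up$ or $uq$ is loose then $(u,v)$ is active.}
\end{equation}
So it suffices to show that there is no active pair.

Suppose $(u,v)$ is active and let $T$ be a 4-cut containing $v,v'$. Since $v$ has neighbors in two components of $G\del T$, the vertices $p,q$ lie in different components, and $T=\{u,v,v',w\}$ for some $w$. By symmetry, the component $P$ containing $p$ does not contain $u'$. Then $N(P\del p)\subseteq\{p,v',w\}$, so $P=\{p\}$ and $N(p)=T$. Hence $vp$ is a spine with common neighbors $u,v'$, and $(v,p)$ is active by (\ref{eq:active}). Moreover, $w$ is not adjacent to $u$, since otherwise $w=u'$ and $\{q,v',w\}$ is a cut. So neither $pu$ nor $pw$ is a spine. The same argument, applied to $(v,p)$, must therefore produce the active pair $(p,v')$.

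Continuing, we get a sequence $v_1,v_2,\dots$ starting $u,v,p,v',w$ such that, for $i\ge3$, the four neighbors of $v_i$ are $v_{i\pm1},v_{i\pm2}$ and the spines at $v_i$ are exactly $v_iv_{i\pm1}$. The sequence thus runs around a cycle of spines, and $G$ is the square of this cycle. This contradicts $G\notin\cC$.
\end{proof}

Given a model, call $A\subseteq V(G)$ {\it small} if $N[A]$ meets at most three branch sets. A small set contains no branch set, and its subsets are small. If a cut $S$ meets at most three branch sets then, as $H$ is 4-connected, the remaining branch sets all lie in one component of $G\del S$, the {\it large side} of $S$. The union of the other components is small, and we call it the {\it small side}. A {\it pocket} is a set $A$ with $|A|\ge2$ and $|N(A)|=4$ such that, in some model, $A$ is small and $N(A)$ contains both ends of an internal edge.

\begin{lemma}\label{lem:pocket}
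There is no pocket. Consequently, every loose edge has a tip.
\end{lemma}

\begin{proof}
The second statement follows from the first, because the small side of a 4-cut through an internal edge is then a single vertex. Suppose $A$ is a pocket with $|A|$ minimum. Let $S=N(A)=\{x,y,s,t\}$, where $xy$ is the internal edge, and let $B=V(G)\del N[A]$. Since $|H|\ge6$, we have $|B|\ge3$. We start with an uncrossing argument in the style of Mader \cite{mader}.

\claim{1}{Let $ab$ be an edge with $a\in A$ and $A\ne\{a,b\}$. If $ab$ is internal in a model in which $A$ is small, then $ab$ has a tip.}

Suppose not. Let $T$ be a 4-cut containing $a,b$, with small side $C$ and large side $D$. Then $|C|\ge2$, so $C$ is a pocket and $|C|\ge|A|$. The sets $N[A]$ and $N[C]$ share $a$, so together they meet at most five branch sets. Hence $B\cap D\ne\emptyset$.

Let $X\in\{C,D\}$. We have $|S\cap X|\ge|T\cap A|$. If $B\cap X\ne\emptyset$, this follows from $N(B\cap X)\subseteq(S\cap X)\cup(T\del A)$. Otherwise $X=C$, and the inequality holds provided $A\cap C=\emptyset$, as then $S\cap C=C$. To check this proviso, use the inequality for $D$. It shows that $(S\del D)\cup(T\cap A)$, which contains $a$, $b$ and $N(A\cap C)$, has at most four vertices. So if $A\cap C$ were nonempty, it would be a smaller pocket or a single tip of $ab$. Thus $A\cap C=\emptyset$.

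In the same way, the inequality for $C$ gives $A\cap D=\emptyset$. Hence $A\subseteq T$ and $|S\cap C|,|S\cap D|\ge|A|\ge2$. So $|A|=2$ and $S\cap T=\emptyset$. Then $b\in A$, a contradiction. This proves Claim 1.

\medskip
Let $z$ be the vertex obtained by contracting $xy$, and call $z,s,t$ the {\it roots}. Put $J=G[A\cup S]/xy$, and obtain $R$ from $(G\del A)/xy$ by making the roots pairwise adjacent. Every branch set that meets $A$ also meets $S$, so the model restricts to a model of $H$ in $R$. Call an edge $e$ with an end in $A$ {\it free} if $J/e$ has a rooted triangle at $z,s,t$. In that case we can extend its three sets to a partition of $V(J/e)$ and substitute them for the roots in the model in $R$. We get a model in $G$ in which $e$ is internal and $A$ is small. So free edges are loose, and Claim 1 applies to them.

\claim{2}{$|A|\ge3$, $A$ is connected, and each of $s,t$ has at least two neighbors in $A$.}

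Suppose $A=\{p,q\}$. Some internal edge leaves $A$, so $pq$ is not a spine, by Lemma \ref{lem:spine}. Hence one of $p,q$, say $q$, is adjacent to all of $S$. As $p$ is adjacent to at least two roots, every edge $pb$ with $b\in S$ is free, and so has a tip $c$. If $q$ is adjacent to $p$ then it has degree 5, so $c\in S$. The neighbors of $c$ are $p,q,b$ and a vertex of $B$. Likewise $pc$ has a tip in $S$, which must be $b$. Now $bc$ is a spine and $pb$ is loose, contrary to Lemma \ref{lem:spine}.

So $|A|\ge3$. If $A$ were disconnected, removing a smallest component would leave a smaller pocket. If $s$ or $t$ had only one neighbor $a$ in $A$, then $A\del a$ would be a smaller pocket. This proves Claim 2.

\claim{3}{Suppose $e$ has an end in $A$ and is not free. Then $e$ has a tip in $A$. Moreover, either $G[A]$ is a triangle containing $e$, or $G[A]$ is a three-vertex path and $e$ joins its middle vertex to $x$ or $y$.}

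Apply Lemma \ref{lem:rooted} to $J/e$, and let $U\subseteq A\cup S$ be the preimage of the resulting vertex. Then $U$ contains at most one of $s,t$. For $r\in\{s,t\}\del U$, let $A_r$ consist of the vertices other than $r$ in the component of $G[A\cup S]\del U$ containing $r$. Then $A_r\subseteq A$ and $N(A_r)\subseteq U\cup\{r\}$.

If $|U|\le2$ then $A_r=\emptyset$, so by Claim 2 we have $U=N(r)\cap A$ and $|U|=2$. Thus $U$ consists of the ends of $e$, and the conclusion holds for both $r=s$ and $r=t$. Hence $N(A\del U)=U\cup\{x,y\}$. By minimality $A\del U$ is a single vertex, which is a tip of $e$.

Otherwise $U=\{x,y,a\}$ and $e\in\{ax,ay\}$. By Claim 2, $A_s$ and $A_t$ are nonempty. By minimality they are single vertices, which are tips of $e$. There is no further component of $G[A\cup S]\del U$, since $U$ is not a cut of $G$. This proves Claim 3.

\medskip
By Claims 1--3, every edge with an end in $A$ has a tip.

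\claim{4}{All vertices of $A\cup S$ have degree $4$, and each edge with an end in $A$ is in exactly one triangle.}

Suppose first that $A$ has no vertex of degree 4. Then all edges with an end in $A$ are free and have their tips in $S$. Let $c$ be a tip of an edge $pq$ of $G[A]$. As $c$ has a neighbor in $B$, it has at most one neighbor $b$ in $S$, and $b$ must be a tip of both $cp$ and $cq$. Then $bc$ is a spine and $cp$ is loose, a contradiction.

Now let $c\in A$ have degree 4. By Claim 3, at least two edges at $c$ are free, so $c$ is not on a spine. Thus a vertex of degree 4 in $N(c)$ has at most one neighbor in $N(c)$. On the other hand, all edges at $c$ have tips, so every vertex of $N(c)$ has a neighbor of degree 4 in $N(c)$. It follows that all four vertices of $N(c)$ have degree 4 and that they induce a perfect matching. Since $A$ is connected, Claim 4 follows.

\medskip
The set $\{x,y\}$ has at least two neighbors in $A$, as $G$ has no 3-cut. If two of them were adjacent to both $x$ and $y$, then $xy$ would be a spine, and by Claim 3 one of the two would be joined to $x$ by a free edge. So we may assume that some $p\in A$ is adjacent to $x$ but not to $y$. Let $xpq$ be a triangle. Then $N(x)=\{p,q,y,x'\}$ with $x'\in B$. If $q=s$, then $N(s)$ consists of $x,p$, another vertex $p'\in A$, and a vertex of $B$. The triangle on $sp'$ must be $sp'p$, which puts $sp$ in two triangles. Thus $q\ne s$, similarly $q\ne t$, and so $q\in A$.

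The graph $G[A\cup\{y,s,t\}]$ has a rooted triangle at $y,s,t$. Otherwise take $v$ as in Lemma \ref{lem:rooted}, with $v\ne s$ say. The component containing $s$ has no other vertex, since $\{s,v,x\}$ is not a cut of $G$, and this contradicts Claim 2. It follows that $G/xx'$ contains $R$, with $y$ in the role of $z$. So $xx'$ is loose.

Let $T$ be a 4-cut containing $x,x'$. Considering $N(x)$, we see that $G\del T$ has exactly two components $P,Q$, where $P$ contains $p$ or $q$, and $y\in Q$. Since $A\cap P\ne\emptyset$ and $N(A\cap P)\subseteq(S\cap P)\cup(T\del B)$, we have $|S\cap P|\ge|T\cap B|$. So $(S\del P)\cup(T\cap B)$ has at most four vertices. It contains $N(B\cap Q)$, and it also contains $x\notin N(B\cap Q)$. Hence $B\cap Q=\emptyset$.

The connected set $A$ meets $P$ and contains a neighbor of $y$, so it contains a vertex $r\in T$. Thus $|T\cap B|\le2<|B|$, and $B\cap P\ne\emptyset$. As $N(B\cap P)\subseteq\{s,t\}\cup(T\cap B)$, we conclude that $T$ consists of $x,r$ and two vertices of $B$, and that $s,t\in P$. Now $N(A\cap Q)\subseteq\{x,y,r\}$, so $A\cap Q=\emptyset$. Therefore $Q=\{y\}$ and $N(y)=T$. The triangle on $yr$ can only be $yrx$. Then $r\in\{p,q\}$, and $xr$ lies in both $xry$ and $xpq$. This contradicts Claim 4.
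\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:rel}.} We first show that
\begin{equation}\label{eq:tip}
\text{if $a$ is a tip of a loose edge $xy$ then $G/\{a,x,y\}$ contains $H$.}
\end{equation}
Let $N(a)=\{x,y,b,c\}$ and take a model in which $xy$ is internal. Since $\{a\}$ is small, some edge at $a$ is internal. If it is $ax$ or $ay$ we are done, so let it be $ab$. If $x$ were a tip of $ab$ then $ax$ would be a spine, contrary to Lemma \ref{lem:spine}, and likewise for $y$. So $c$ is a tip of $ab$, and Lemma \ref{lem:cubic}, applied to $a$ in $G/xy$, gives (\ref{eq:tip}).

Let $e=xy$ be loose, let $a$ be a tip of $e$, and put $T=\{a,x,y\}$. By (\ref{eq:tip}), $ax$ and $ay$ are loose. Suppose $ax$ has a tip $b\ne y$. By (\ref{eq:tip}), $ab$ is loose, so it has a tip $b'$. If $b'=x$ then $ax$ is a spine, and otherwise $ab$ is a spine. Both contradict Lemma \ref{lem:spine}. Hence $y$ is a tip of $ax$, and similarly $x$ is a tip of $ay$. No edge of $T$ is a spine, again by Lemma \ref{lem:spine}, so $T$ is quartic.

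Suppose $G/T$ is not 4-connected. Then $G$ has a cut $T\cup Z$ with $|Z|\le2$. Take a model with $T$ inside one branch set, and let $A$ and $B$ be the small and large sides of this cut. If some $v\in T$ had no neighbor in $B$, then $A\cup\{v\}$ would be a pocket. If $v$ had no neighbor in $A$, then $A$ would be a pocket or a single common neighbor of the other two vertices of $T$. So each $v\in T$ has one neighbor $v'\in A$ and one in $B$. The edge $vv'$ is in no triangle, so it is not loose.

The three vertices $v'$ therefore lie in the at most two other branch sets that meet $Z$. Choose $v$ so that $v'$ shares a branch set with another of the three. Then $G\del vv'$ contains $H$. Since $A$ is small, $v'$ is on an internal edge, and hence in a quartic triangle $v'qr$. Let $N(v')=\{v,q,r,u\}$. By Lemma \ref{lem:cubic} in $G\del vv'$, the edge $v'u$ is loose. But it is in no triangle, because $v'qr$ is quartic and $vv'$ is in no triangle. This contradicts Lemma \ref{lem:pocket}. \qed

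\medskip
To turn a contraction into a reduction, we use the argument by which biwheels are found in \cite{DQ}.

\begin{lemma}\label{lem:step}
Let $H$ be a $4$-connected proper minor of a $4$-connected graph $G\notin\cB\cup\cC$, with $|H|\ge6$. Then some reduction of $G$ contains $H$.
\end{lemma}

\begin{proof}
Suppose not. Then $|G|>|H|$, as otherwise we can delete an edge. Call $e$ {\it good} if $G/e$ is 4-connected and contains $H$. By Theorem \ref{thm:rel} there is a good edge. Let $xy$ be any good edge. Since $G/xy$ is not a reduction, there is a triangle $xyz$. As $(G\del xz)/xy=G/xy$ and $G\del xz$ is not a reduction, Lemma \ref{lem:clique} shows that $x$ has degree 4. So does $y$. Since $O_1$ does not apply to $xy$ and $|G|>5$, the vertices $x,y$ have exactly two common neighbors $z,z'$.

Let $N(y)=\{x,z,z',y'\}$. Then $G/xy\cong(G\del y)+xy'$, which is a spanning subgraph of $G/yy'$. So $yy'$ is good. Hence $y'$ has degree 4 and has two common neighbors with $y$, which must be $z,z'$. Repeating this, we find that the connected graph $G\del\{z,z'\}$ is a cycle whose vertices are all adjacent to $z$ and $z'$. Thus $G\in\cB$, a contradiction.
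\end{proof}

For $B\in\cB$, let $B^-$ be obtained by contracting a rim edge.

\begin{lemma}\label{lem:BC}
Let $H$ be a $4$-connected proper minor of $G\in\cB\cup\cC$. If $G=C_n^2$ then $n\ge7$ and $C_{n-2}^2$ contains $H$. If $G\in\cB$ then $G^-$ contains $H$, or $(G,H)=(B_n^+,B_n)$. In particular, $H\in\cB\cup\cC$.
\end{lemma}

\begin{proof}
If $|H|=|G|$ then the degrees force $(G,H)=(B_n^+,B_n)$. So let $G/e$ contain $H$. Suppose $G=C_n^2$, with cycle $v_1\dots v_n$. Then $n\ge7$, since $C_6^2$ is planar. If $e=v_iv_{i+1}$, then Lemma \ref{lem:cubic} at $v_{i+2}$ allows us to replace $e$ by $v_{i+2}v_{i+4}$. So let $e=v_iv_{i+2}$. By Lemma \ref{lem:cubic} at $v_{i+1}$, the graph $G/e/v_{i+1}v_{i+3}=C_{n-2}^2$ contains $H$. Suppose $G\in\cB$ and $e$ is not a rim edge. Apply Lemma \ref{lem:cubic} in $G/e$ to a rim vertex adjacent to both ends of $e$. This shows that a rim edge can be contracted as well. The last statement follows by induction.
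\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} We consider three cases.

{\it Case 1: $H\notin\cB\cup\cC$.} Then $|H|\ge6$, and by Lemma \ref{lem:BC} no graph in $\cB\cup\cC$ contains $H$. Repeated use of Lemma \ref{lem:step} gives the chain.

{\it Case 2: $H\in\cB\cup\cC$ and $H\ne K_5,K_{2,2,2}$.} By Case 1, we may assume that $G$ is minor-minimal among the 4-connected graphs outside $\cB\cup\cC$ that contain $H$. By Lemma \ref{lem:step}, some reduction $G'$ of $G$ contains $H$, and then $G'\in\cB\cup\cC$. If $|G'|=|H|$ then $G'=H$ or $H$ is a reduction of $G'$, and we are done. We assume $|G'|>|H|$ and contradict the minimality of $G$. Note that a reduction other than an edge deletion creates a vertex of degree at least 5, and that $O_1$ creates one of degree exactly 5.

Suppose $G'=C_n^2$. By Lemma \ref{lem:BC}, $C_{n-2}^2$ contains $H$, so $n\ge9$. Also $G=G'+e$, and we may assume $e=v_0v_k$ with $3\le k\le n/2$, indices being modulo $n$. Contract $v_kv_{k+2}$ and $v_{k+1}v_{k+3}$. Since $n-k-2\ge3$, we get $C_{n-2}^2$ with one extra edge. This graph is 4-connected and is not in $\cB\cup\cC$, a contradiction.

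So $G'=B\in\cB$, and $B^-$ contains $H$. As $H\ne K_5,K_{2,2,2}$, the hubs of $B^-$ have degree at least 5. Hence the hubs of $B$ have degree at least 6 and its rim has length at least 5. If $G=B+e$ then $e$ is a chord of the rim. Contracting an edge of a longest rim path between the ends of $e$ gives $B^-$ with a chord. This graph is 4-connected and has four vertices of degree at least 5, a contradiction.

Thus $B=G/K$, where $K$ is an edge or a quartic triangle that is contracted to a hub, and no vertex outside $K$ has two neighbors in $K$. Every vertex of $K$ has a neighbor on the rim. So there is a rim edge $uv$ whose ends have different neighbors in $K$. Put $J=G/uv$. Then $J/K=B^-$, and $J$ is 4-connected by Lemma \ref{lem:clique}. The contracted vertex of $J$ has degree 5. The only graphs in $\cB\cup\cC$ with such a vertex are $B_5$ and $B_4^+$, and neither contains $B^-$ properly. This is again a contradiction.

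{\it Case 3: $H=K_5$ or $K_{2,2,2}$.} By Case 2, it suffices to show that $G$ contains $B_4^+$ if $H=K_5$, and that $G$ contains $B_4^+$ or $B_5$ if $H=K_{2,2,2}$. For $G\notin\cL$ this follows from Theorem \ref{thm:DQ}. So let $G\in\cL$ be the line graph of a cubic graph $Q$. If $H=K_5$ then $Q$ is nonplanar, so it has a subdivision of $K_{3,3}$, and $G$ contains the line graph of $K_{3,3}$. Contracting a triangle of the latter gives the cone over the prism, and contracting a rung of the prism then gives $B_4^+$. If $H=K_{2,2,2}$ then Theorem \ref{thm:rel} applies, because contracting any edge of $G$ creates a vertex of degree 3. So some $O_\triangle(G)$ is 4-connected. It has exactly one vertex of degree greater than 4, so Theorem \ref{thm:DQ} applies to it. \qed

\medskip
We now show that Theorem \ref{thm:main} is sharp. By Lemma \ref{lem:BC}, the only reduction of a graph in $\cB\cup\cC$ is the one from $B_n^+$ to $B_n$, so both families must be excluded. Since $K_5$ is a reduction of no graph and $K_{2,2,2}$ is a reduction of no planar graph, the two special last steps are needed. Single deletions and contractions are needed for the pairs $(K_6,B_4^+)$ and $(K_{4,4},K_{1,3,3})$. As $B_5$ is maximal planar and has maximum degree 5, a chain of reductions from a larger planar graph to $B_5$ must end with $O_1$.

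Finally, let $G$ consist of $K_6$ and a disjoint triangle $T$, with the vertices of $T$ joined to three disjoint pairs of vertices of $K_6$. Then $G/T=K_7$, and $G$ is 4-connected and not in $\cB\cup\cC\cup\cL$. A proper subset of $T$ has at most five neighbors and $|G|=9$, so $T$ is a branch set in every model of $K_7$, and every edge outside $T$ is needed. Hence every graph strictly between $K_7$ and $G$ has a vertex of degree at most 3. Thus $O_\triangle$ is needed, and the bound of three edges is optimal.

\section{On weakly 4-connected graphs}

Call a partition $(A,S,B)$ of $V(G)$ {\it bad} if $A,B\ne\emptyset$, no edge joins $A$ to $B$, and either $|S|\le2$, or $|S|=3$ and $|A|,|B|\ge2$. A graph on at least four vertices is {\it quasi $4$-connected} if it has no bad partition. A 3-connected graph is {\it weakly $4$-connected} if it is not the union of two edge-disjoint subgraphs that share exactly three vertices and have at least five edges each. Clearly a quasi 4-connected graph is weakly 4-connected if none of its cubic vertices is in two triangles.

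Geelen and Zhou \cite{GZ2} proved a chain theorem for weak 4-connectivity with steps of at most two edges, and Ding and Qin \cite{DQ} cut the list of terminal graphs down to two. These results do not extend to a prescribed minor, whatever bound is allowed. Our example is in the spirit of the rings of bowties in \cite{CMO}.

\begin{theorem}\label{thm:weak}
For every $n\ge3$ there is a weakly $4$-connected graph $G$ with a weakly $4$-connected minor $H$ such that $\|G\|-\|H\|=2n$ and no weakly $4$-connected graph is strictly between $H$ and $G$.
\end{theorem}

\begin{proof}
Indices are taken modulo $n$. The {\it core} is the complete graph on $a_1,b_1,\dots,a_n,b_n$ minus the edges $a_ib_i$. To get $G$, add for each $i$ a {\it unit} $\{x_i,y_i,z_i\}$ with the edges
$$x_ia_i,\quad x_ib_i,\quad x_iy_i,\quad y_ib_i,\quad y_ia_{i+1},\quad y_iz_i,\quad z_ia_{i+1},\quad z_ib_{i+1}.$$
Obtain $H$ by contracting every $e_i=x_ia_i$ and deleting every $f_i=y_ia_{i+1}$. No parallel edges arise. In $H$ the core is complete, and $y_i,z_i$ are adjacent cubic vertices with no common neighbor.

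In both graphs the core is 4-connected, so one side of a bad partition would avoid it. But a connected set that avoids the core and has at most three neighbors is a single cubic vertex, and different cubic vertices have different neighborhoods. So both graphs are quasi 4-connected. Each cubic vertex is in just one triangle, so both are weakly 4-connected.

Consider any model of $H$ in $G$. A connected set avoiding the core has at most four neighbors. So the branch sets of the $2n$ noncubic vertices of $H$ contain exactly one core vertex each. It follows that each unit contains the branch sets of exactly one adjacent pair of cubic vertices, and so {\it gives} at most one vertex to the other branch sets. The branch sets containing $a_i$ and $b_i$ are adjacent, so $x_i$ or $z_{i-1}$ is given, for every $i$. Hence all the $x_i$ are given or all the $z_i$ are. The automorphism $a_i\leftrightarrow b_{-i}$, $x_i\leftrightarrow z_{-i-1}$, $y_i\leftrightarrow y_{-i-1}$ lets us assume the former. Then $\{y_i\}$ and $\{z_i\}$ represent adjacent cubic vertices. Together they must be adjacent to four other branch sets, so $x_i$ lies with $a_i$. Thus, up to symmetry, the internal edges are the $e_i$, and the $f_i$ are the only edges that are not needed.

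Let $J$ be a weakly 4-connected minor of $G$ that contains $H$. By composing models, we may assume that $J$ is obtained by contracting some of the $e_i$ and deleting some of the $f_i$. If $f_i$ is deleted then $e_i$ is contracted, since otherwise the five edges at $x_i$ and $y_i$ violate weak 4-connectivity. If $e_i$ is contracted then $f_{i-1}$ is deleted, since otherwise $a_ib_i$, $f_{i-1}$ and the three edges at $z_{i-1}$ do so. Hence $J=G$ or $J=H$.
\end{proof}

\section{On quasi 4-connected graphs}

The chain theorem for quasi 4-connected graphs is due to Politof and Satyanarayana \cite{PS}. Ding and Qin \cite{DQ} showed that, if $G$ has at least seven vertices and is not a planar or M\"obius ladder, then the chain can end at one of two 7-vertex graphs. We allow it to end at any quasi 4-connected minor on at least seven vertices, and we exclude no $G$. Smaller minors, for which quasi 4-connectivity is the same as 3-connectivity, are not treated.

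\begin{theorem}\label{thm:quasi}
Let $H$ be a quasi $4$-connected minor of a quasi $4$-connected graph $G$, with $|H|\ge7$. Then there is a $(G,H)$-chain of quasi $4$-connected graphs in which every step either removes at most two edges, or contracts a triangle and removes exactly three edges.
\end{theorem}

The triangle step cannot be avoided. Take $K_8$ with distinct vertices $p_i,r_i$ ($i=1,2,3$), and obtain $G$ by adding a triangle $T=a_1a_2a_3$, the edges $a_ip_i$, and cubic vertices $w_i$ adjacent to $a_i,p_i,r_i$. Both $G$ and $H=G/T$ are quasi 4-connected, by the argument used for Theorem \ref{thm:weak}. A connected set avoiding $K_8$ has at most six neighbors, with equality only if it contains $T$. So $T$ is a branch set in every model of $H$. Hence every graph strictly between $H$ and $G$ has a pair $\{a_i,w_i\}$ with only three neighbors.

To prove the theorem we may assume that $G\ne H$ and that no quasi 4-connected graph is strictly between $H$ and $G$. We must show that $H$ arises from $G$ in one step. As in \cite{JT}, we look for small extensions of $H$ inside $G$. Adding an edge preserves quasi 4-connectivity, so we may assume that
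\begin{equation}\label{eq:noedge}
\text{$G$ contains no graph $H+e$, where $e$ joins two nonadjacent vertices of $H$.}
\end{equation}

Neighborhoods of vertices of $H$ are always taken in $H$. Let $v$ be a noncubic vertex of $H$. A set $L\subseteq N(v)$ is {\it light} if $|L|\le1$ or $L\subseteq N[w]$ for some cubic neighbor $w$ of $v$, called a {\it witness}. Otherwise $L$ is {\it heavy}. Every 2-element subset of $V(H)$ has at least four neighbors, and this gives the following facts.

\begin{itemize}
\item[(F1)] No triangle of $H$ has two cubic vertices, and no two cubic vertices have the same neighborhood.
\item[(F2)] A light set with at least two elements has a unique witness, and any cubic vertex in it is that witness.
\item[(F3)] A light set has at most three elements, and at most two if $v$ has degree 4.
\end{itemize}

Given a model and $U\subseteq V_v$, let $L(U)$ be the set of all $u\ne v$ such that $U$ has a neighbor in $V_u$. By (\ref{eq:noedge}), $L(U)\subseteq N(v)$. We apply the terms light, heavy and witness to $U$ through $L(U)$. We do the same for subsets of a clique $K$ in a graph $J$ with $J/K=H$.

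\begin{lemma}\label{lem:expand}
Let $J/K=H$, where the clique $K$ is contracted to a noncubic vertex $v$. Then $J$ is quasi $4$-connected if either

(i) $|K|=2$ and both vertices of $K$ are heavy; or

(ii) $|K|=3$, the sets $L(k)$ $(k\in K)$ are disjoint and of size at least two, and every pair in $K$ is heavy.
\end{lemma}

\begin{proof}
Let $(A,S,B)$ be a bad partition of $J$ with $K\cap B=\emptyset$. If $K\subseteq A$ then its image is bad in $H$, because $v$ is not cubic. So $K$ meets $S$. By hypothesis each vertex of $K$ has degree at least 3, and in (ii) each pair in $K$ has at least five neighbors. Thus $A\not\subseteq K$. Let $S'$ be the image of $S$. Since $(A\del K,S',B)$ is not bad in $H$, we have $|S'|=|S|=3$, and $A\del K$ is a single vertex $w$ with $N(w)=S'$. Then $K\cap A$ has $|K|-1$ vertices and is light, a contradiction.
\end{proof}

\begin{lemma}\label{lem:one}
If $|G|\le|H|+1$ then $\|G\|\le\|H\|+2$.
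\end{lemma}

\begin{proof}
By (\ref{eq:noedge}), $H=G/xy$ for some edge $xy$. Since $G$ is quasi 4-connected, the contracted vertex $v$ is noncubic. Also $x$ is heavy, for otherwise $x$ has degree at most 2, or $x$ and its witness have at most three neighbors. Likewise $y$ is heavy.

Suppose $x,y$ have two common neighbors $z_1,z_2$. No $G\del xz_i$ is quasi 4-connected, so both sets $L(x)\del z_i$ are light, by Lemma \ref{lem:expand}. If $|L(x)|\ge4$ then they have the same witness by (F2), and $x$ is light. So $|L(x)|\le3$, and similarly $|L(y)|\le3$. Hence $v$ has degree 4, $L(x)=\{z_1,z_2,x'\}$, $L(y)=\{z_1,z_2,y'\}$, and the four pairs $\{z_i,x'\}$, $\{z_i,y'\}$ are light. By (F3), each pair contains its witness, and the four witnesses are distinct. So all neighbors of $v$ are cubic and two of them are adjacent, contrary to (F1).
\end{proof}

From now on let $|G|\ge|H|+2$. By Lemma \ref{lem:expand}, in every model,
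\begin{equation}\label{eq:nosplit}
\text{no branch set of a noncubic vertex can be partitioned into two connected heavy sets.}
\end{equation}
A {\it trisection} is a partition of such a branch set into three pairwise adjacent connected sets, any two of which have heavy union.

\begin{lemma}\label{lem:tri}
If some model has a trisection then $H=G/T$ for a triangle $T$, and $\|G\|=\|H\|+3$.
\end{lemma}

\begin{proof}
Contract the three parts to a triangle $T=x_1x_2x_3$ and the other branch sets to single vertices. Delete as many edges outside $T$ as possible, subject to the result $J$ satisfying $J/T=H$ with all pairs in $T$ heavy. No graph on $|H|+1$ vertices between $H$ and $J$ is quasi 4-connected. So each $x_i$ is light, by Lemma \ref{lem:expand}(i), and hence $L(x_i)\ne\emptyset$. If $L(x_1)=\{u\}$ then $x_2$ and $x_3$ are both heavy in $J/x_1u$, which is impossible for the same reason. Thus $|L(x_i)|\ge2$ for each $i$, and the witnesses $w_i$ of the $x_i$ are distinct. By (F2), $w_i$ belongs to $L(x_i)$ and to no other $L(x_j)$, and any two of the $w_i$ form a heavy set. The choice of $J$ now implies that the sets $L(x_i)$ are disjoint. By Lemma \ref{lem:expand}(ii), $J$ is quasi 4-connected, so $J=G$.
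\end{proof}

We therefore assume that no model has a trisection, and we prove that $\|G\|=\|H\|+2$.

\begin{lemma}\label{lem:root}
In any model, the branch set $X$ of a noncubic vertex $v$ has a vertex $x$ such that all components of $G[X]\del x$ are light.
\end{lemma}

\begin{proof}
We may assume $|X|\ge2$. Using (\ref{eq:nosplit}), choose a partition $(U,U')$ of $X$ into connected sets with $U$ light and, subject to this, maximal.

Suppose $U'$ is heavy. If $U$ has two neighbors in $U'$, partition $U'$ into two connected sets containing one each. By the maximality of $U$, these sets and $U$ form a trisection. So $U$ has a unique neighbor $x\in U'$. If $C\ne U$ is a component of $G[X]\del x$, then $X\del C$ is heavy by maximality, and $C$ is light by (\ref{eq:nosplit}).

Suppose $U'$ is light. By (F3), both $L(U)$ and $L(U')$ have at least two elements. Their witnesses $w,w'$ satisfy $N(v)\subseteq N[w]\cup N[w']$. So they are distinct and, by (F1), are the only cubic neighbors of $v$. Let $Z=\{x\in X:L(x)\not\subseteq N[w']\}$ and $Z'=\{x\in X:L(x)\not\subseteq N[w]\}$. A subset of $X$ is heavy exactly when it meets both $Z$ and $Z'$. Two disjoint $Z$--$Z'$ paths in $G[X]$ would extend to a partition violating (\ref{eq:nosplit}). So Menger's theorem provides $x$.
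\end{proof}

\begin{lemma}\label{lem:single}
There is a model in which the branch set of every cubic vertex is a single vertex.
\end{lemma}

\begin{proof}
Take a model and choose an edge of $G$ for each edge of $H$. For cubic $w$, the set $V_w$ contains a vertex $\hat w$ and three paths from $\hat w$ to the ends of the three chosen edges. These paths may be trivial, and are disjoint apart from $\hat w$. If such a path leads to a noncubic vertex $u$, add its vertices other than $\hat w$ to $V_u$. Then replace $V_w$ by $\{\hat w\}$. Now each edge $ww'$ of $H$ with two cubic ends is represented by a path between $\hat w$ and $\hat w'$, and all other edges are represented by edges. Let $F$ be the union of the sets $V_v$ and the vertex sets of these paths.

Suppose the path $P$ for $ww'$ has an interior vertex. Since $G\del\{\hat w,\hat w'\}$ is connected, there is a path from the interior of $P$ to $F\del V(P)$ with no interior vertex in $F$. For some $u\ne w,w'$, it ends in $V_u$ or in the interior of a path representing an edge at $u$. In the latter case contract that interior into $V_u$. By (F1) we may assume $uw\notin E(H)$. Contracting the interior of $P$ into $\hat w$ now shows that $G$ contains $H+uw$, contrary to (\ref{eq:noedge}). So all the paths are edges.

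A component of $G\del F$ has at least three neighbors. If all have the form $\hat w$ with $w$ cubic, then by (F1) two correspond to nonadjacent vertices of $H$, contrary to (\ref{eq:noedge}). So each component can be added to the branch set of a noncubic vertex.
\end{proof}

Take a model as in Lemma \ref{lem:single}. In each $V_v$ choose a {\it root} $\hat v$, as in Lemma \ref{lem:root} if $v$ is noncubic. The components of $G[V_v]\del\hat v$ are the {\it branches} of $v$. A branch $C$ is {\it thick} if $|L(C)|\ge2$, and {\it thin} otherwise. Since $G$ is 3-connected, a thin branch $C$ has $L(C)=\{u\}$ with $u$ noncubic.

A {\it connector} is a component of the subgraph induced by the union of the thin branches. For each connector $M$ there is an edge $uv$ of $H$, with noncubic ends, such that $N_G[M]\subseteq V_u\cup V_v$. A thick branch adjacent to $M$ is a branch of $u$ or $v$, and its witness is adjacent to both $u$ and $v$. A {\it link} is a pair of thick branches with different witnesses that are adjacent to each other or to a common connector. In both cases there is an edge $uv$ of $H$ such that the two branches, and the connector if any, lie in $V_u\cup V_v$, and both witnesses are adjacent to $u$ and $v$. We say that the link is {\it on} $uv$.

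\begin{lemma}\label{lem:link}
For every such choice of model and roots there is a link.
\end{lemma}

\begin{proof}
There is a branch, since $|G|>|H|$. A connector has at least three neighbors, of which at most two are roots, so it is adjacent to a thick branch. Hence there is a thick branch; let $w$ be its witness. Let $A$ consist of $\hat w$, all thick branches with witness $w$, and all connectors adjacent to these. Then $|A|\ge2$, and $N_G(A)$ lies in the branch sets of the three neighbors of $w$. At least three branch sets avoid $N_G[A]$. Since $G$ is quasi 4-connected, some neighbor of $A$ is not a root. It lies in a branch $C'$. No thin branch is adjacent to $\hat w$, so by the definition of $A$ the branch $C'$ is thick and its witness is not $w$. By (F2), $C'$ is not adjacent to $\hat w$. Thus $C'$ forms a link with a branch in $A$.
\end{proof}

Let $uv$ be an edge of $H$ with two cubic common neighbors $w,w'$. Write $N(w)=\{u,v,t\}$ and $N(w')=\{u,v,t'\}$. By (F1), these six vertices are distinct and $u,v$ are noncubic. Call $u$ {\it tight} if $N(u)\subseteq N[w]\cup N[w']$, and likewise for $v$.

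\begin{lemma}\label{lem:two}
With this notation, the following hold in any model.

(i) If $u$ is not tight, then $V_u$ has no partition into pairwise adjacent connected sets $X_1,X_2,X_3$ such that $L(X_1)\subseteq N[w]$, $|L(X_1)|\ge2$, $L(X_2)\subseteq N[w']$, and $L(X_2)$ meets $\{w',t'\}$.

(ii) Let $(X,X_0)$ and $(Y,Y_0)$ be partitions of $V_u$ and $V_v$ into connected sets, with $X$ adjacent to $Y$, $L(X)\subseteq N[w]$, and $L(Y)\subseteq N[w']$. Suppose there are distinct $p\in L(X)\cap\{w,t\}$ and $p_0\in L(X_0)\del N[w']$, and distinct $q\in L(Y)\cap\{w',t'\}$ and $q_0\in L(Y_0)\del N[w]$. Then $\|G\|=\|H\|+2$.
\end{lemma}

\begin{proof}
(i) Let $r\in N(u)\del(N[w]\cup N[w'])$. In such a partition, $L(X_1\cup X_3)\supseteq\{w,r\}$ and $L(X_2\cup X_3)\supseteq\{w',r\}$. By (F2), these two sets and $L(X_1\cup X_2)$ are heavy. So the partition would be a trisection.

(ii) Contract $X,X_0,Y,Y_0$ to $x,x_0,y,y_0$, and the other branch sets to single vertices. Keep $xx_0$, $yy_0$, and exactly one edge for each edge of $H$, including $xy,xp,x_0p_0,yq,y_0q_0$. The edges $x_0w'$ and $y_0w$ are necessarily kept. The resulting graph $J$ contains $H$, has $\|H\|+2$ edges, and has minimum degree at least 3. It suffices to show that $J$ is quasi 4-connected.

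Suppose $(A,S,B)$ is a bad partition of $J$. Let $S'$ be the image of $S$ in $H$, and let $A',B'$ be the images of $A,B$ with $S'$ removed. We may assume $|B'|\ge2$. Then either $A'=\emptyset$, or $A'=\{c\}$ with $N(c)=S'$ and $|S'|=|S|=3$.

If $A'=\emptyset$ then $A$ consists of one of $x,x_0$ and one of $y,y_0$. It is adjacent to the other two of these vertices. It is also adjacent to $w',p_0$ if $x_0\in A$, to $w,q_0$ if $y_0\in A$, and to $p,q$ otherwise. This contradicts $|S|\le3$.

So $A'=\{c\}$. As $|A|\ge2$, we may assume by symmetry that $A$ contains $x$ or $x_0$. Then $c$ is a cubic neighbor of $u$, and that vertex of $A$ is light with witness $c$. Since $\{w',p_0\}$ is heavy, the vertex is $x$, and $c=w$ by (F2). Now $y$ and $y_0$ have neighbors in $A$, and they are not both in $S$, because $|S'|=|S|$. So one of them is in $A$. This is impossible, since $q,q_0\notin N[w]$.
\end{proof}

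\noindent{\bf Proof of Theorem \ref{thm:quasi}.} Under the assumptions made above, we must show $\|G\|=\|H\|+2$.

{\it Case 1: no edge of $H$ with two cubic common neighbors has a tight end.} Let $C,C'$ be a link on $uv$, with witnesses $w,w'$, where $C$ is a branch of $u$. Let $M$ be its connector, or $M=\emptyset$ if $C,C'$ are adjacent. Move $M$ into $V_u$.

If $C'$ is a branch of $u$, then $M$ includes a branch of $v$ and so is adjacent to $\hat v$. Thus we still have a model, and $C\cup M$, $C'$ and the rest of $V_u$ contradict Lemma \ref{lem:two}(i). So $C'$ is a branch of $v$, and again we have a model. Apply Lemma \ref{lem:two}(ii) with $X=C\cup M$ and $Y=C'$, taking for $p_0$ and $q_0$ neighbors of $u$ and $v$ outside $N[w]\cup N[w']$.

{\it Case 2: some such edge $uv$ has a tight end $u$.} Then $\{u,w,w'\}$ has only the neighbors $v,t,t'$. So $H$ has exactly one more vertex $z$, and $N(z)=\{v,t,t'\}$. Each of $\{t,z\}$, $\{t',z\}$, $\{t,w\}$ has four neighbors, so $utt'$ is a triangle. The cubic vertices of $H$ are $w,w',z$. Every edge with two cubic common neighbors joins $v$ to one of $u,t,t'$. For each such edge $v$ is not tight, and the other end can play the role of $u$.

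Choose the model in Lemma \ref{lem:single} with $|V_v|$ minimum, and fix a root $\hat v$. Then $v$ has no thin branch, since such a branch could be moved to the one other branch set adjacent to it. Let $Z$ be the set of vertices of $V_u$ with a neighbor in $V_w\cup V_t$ or in a branch of $v$ with witness $w$. Define $Z'$ in the same way from $w',t'$.

If one vertex meets all $Z$--$Z'$ paths in $G[V_u]$, we can use it as $\hat u$. No branch of $u$ then meets both $Z$ and $Z'$. So all branches of $u$ are light, and there is no link on $uv$. By Lemma \ref{lem:link}, this cannot happen for every neighbor of $v$ among $u,t,t'$. By Menger's theorem, we may therefore assume that $V_u$ has a partition into connected sets $X,X_0$, each meeting both $Z$ and $Z'$. By (\ref{eq:nosplit}) and symmetry, $L(X)\subseteq N[w]$. Hence $w',t'\in L(X_0)$, and $X$ is adjacent to a branch $Y$ of $v$ with witness $w'$. There are three possibilities.

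(a) {\it Both $L(X)$ and $L(X_0)$ meet $\{w,t\}$.} Then Lemma \ref{lem:two}(ii) applies with $\{p,p_0\}=\{w,t\}$ and $q_0=z$.

(b) {\it $L(X)$ avoids $\{w,t\}$.} Then $L(X)=\{v\}$, and $X$ is adjacent to a branch $Y'$ of $v$ with witness $w$. Move $X$ into $V_v$. Now $Y'\cup X$, $Y$ and the rest of $V_v$ contradict Lemma \ref{lem:two}(i) for $v$.

(c) {\it $L(X_0)$ avoids $\{w,t\}$.} Then $w,t\in L(X)$, and $X_0$ is adjacent to a branch $Y'$ of $v$ with witness $w$. If $L(Y')$ contains only one of $w,t$, move $Y'$ into the branch set of that vertex. We get a model to which the argument of (a) applies. So we may assume $w,t\in L(Y')$ and, symmetrically, $w',t'\in L(Y)$. Take $X\cup Y$ as the branch set of $u$ and $X_0\cup Y'$ as that of $v$, and add $V_v\del(Y\cup Y')$ to the branch set of $z$. This is a model of $H+uz$, contrary to (\ref{eq:noedge}). \qed

\end{document}
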